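\documentclass[11pt,letterpaper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}

\title{Cake Cutting on Graphs without Trimming:\\ A Simple Proportional Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A division of a cake among agents on the vertices of a graph is \emph{locally proportional} if every agent finds her piece at least as valuable as the average piece of her neighbors. Bei, Sun, Wu, Zhang, Zhang and Zi proved that, on every graph with $n$ vertices, such a division of the whole cake can be found with $O(14^n)$ Robertson--Webb queries. Their proof depends on repeated calls to an intricate trimming subroutine, as do the later deterministic envy-free protocols that imply their theorem.

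We give a short, self-contained proof that needs no such subroutine. The protocol cuts $n$ intervals worth at most $1/n$ to everybody, uses the rest of the cake as money, and rounds the payments to actual pieces. It is deterministic, asks $O(n^5\log n)$ queries, and extends to directed graphs.
\end{abstract}

\section{Introduction}

Cake cutting asks how a divisible resource can be shared fairly among $n$ agents who value its parts differently and whose valuations are learned only through queries~\cite{RW98}. The two classical goals are \emph{proportionality}, under which everyone receives at least $1/n$ of her value for the cake, and \emph{envy-freeness}, under which nobody prefers another agent's piece. The first is achievable with $O(n\log n)$ queries~\cite{EP84}. For the second, no query bound depending only on $n$ was known until the work of Aziz and Mackenzie~\cite{AM16}.

Abebe, Kleinberg and Parkes~\cite{AKP17} and Bei, Qiao and Zhang~\cite{BQZ17} introduced a version in which agents compare themselves only with their neighbors in a graph. An allocation is \emph{locally proportional} if no agent values her piece below the average of her neighbors' pieces. This follows from envy-freeness, but not from proportionality. Bei, Sun, Wu, Zhang, Zhang and Zi~\cite{BSW19} showed that $O(14^n)$ queries suffice to achieve it on every undirected graph.

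Their protocol is built on the Core Protocol of~\cite{AM16}, a recursive procedure that trims $n$ pieces until they can be handed out without envy. They call it exponentially many times, exchange pieces within the resulting partial allocations, and then make the agents dominant one after another. The theorem now also follows from the envy-free protocols of Ye and Bai~\cite{YB26} and Aziz~\cite{Aziz26}. These too need an exact trimming routine, together with further arguments that create domination.

\paragraph{Our Contribution.}
We prove the theorem of~\cite{BSW19}, with the stronger bound $O(n^5\log n)$, without a trimming routine, recursion or domination. The proof is contained in Section~\ref{sec:protocol} and relies on no outside result.

The starting point is to cut $n$ consecutive intervals, each time stopping as soon as some agent values the current interval at $1/n$. For every agent, the amounts by which these intervals fall short of $1/n$ add up to exactly her value for the leftover cake. Each agent can therefore use the leftover as her unit of money, and the instance turns into a nonnegative matrix with row sums one. Every interval is worth its full $1/n$ to somebody, so the rows cannot all be close to one another. An elementary argument about this matrix turns their disagreement into payments under which \emph{every} agent beats the average of her neighbors by a margin that depends only on $n$. The margin pays for the error of converting the payments into cake.

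The same proof handles directed graphs, for which a simple protocol was requested in~\cite{BSW19}.

\paragraph{Related Work.}
Local proportionality requires $\Omega(n^2)$ queries~\cite{TF21}. For envy-freeness, the deterministic bounds of~\cite{YB26} and~\cite{Aziz26} are $n^{O(1)}2^n$ and $O(n^6\log n)$, so a polynomial bound for local proportionality is already known. Psomas~\cite{Psomas26} gave an elementary envy-free protocol, but it trims by exhaustive search, and its bound $2^{O(n\log n)}$ does not recover $O(14^n)$. Randomized envy-free protocols with polynomially many expected queries are due to Mackenzie and Suzuki~\cite{MS26} and Farhadi and Hajiaghayi~\cite{FH26}. All of these achieve a stronger notion of fairness than we do.

Most of our tools are borrowed. Cutting at the leftmost mark is the rule of Dubins and Spanier~\cite{DS61}, except that here no agent leaves. Obtaining envy-free payments from an optimal assignment is classical~\cite{Aragones95,HS19}, and compensations of this kind are paid in cake in~\cite{MS26,FH26}. Moving a piece along a path and spreading one agent's advantage through the graph are both ideas of~\cite{BSW19}. Our use of geometric thresholds for the former is close to~\cite[Lemma~5]{Psomas26}. The rounding procedure is that of Alon and Graur~\cite{AG21}, in the style of Beck and Fiala~\cite{BF81}, and Aziz~\cite{Aziz26} previously adapted it to Robertson--Webb queries. What we add is the reduction to a single matrix (Lemma~\ref{lem:cut}) and the strict margin for all agents at once (Lemma~\ref{lem:pay}). Together they make trimming unnecessary.

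\paragraph{Structure.}
Section~\ref{sec:prelim} fixes the model and defines fractional allocations. Section~\ref{sec:protocol} gives the protocol and proves the main theorem. Section~\ref{sec:directed} treats directed graphs, and Section~\ref{sec:conclusion} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

The agents are the $n$ vertices of a simple undirected graph $G=(V,E)$. We write $N(v)$ for the set of neighbors of $v$, $d_v=|N(v)|$, and $[n]=\{1,\dots,n\}$. The cake is $[0,1]$, and a \emph{piece} is a finite union of intervals. A \emph{complete allocation} is a partition of the cake into pieces $\{A_v\}_{v\in V}$.

Agent $v$ has a nonnegative, additive and divisible valuation $f_v$ with $f_v([0,1])=1$. Single points have value zero, so we ignore endpoints. A protocol may ask the two Robertson--Webb queries, and its cost is the number of queries asked.
\begin{itemize}
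\item \emph{Evaluation.} Given $v$ and an interval $I$, obtain $f_v(I)$.
\item \emph{Cut.} Given $v$, a point $a$ and $0\le\alpha\le f_v([a,1])$, obtain some point $b\ge a$ with $f_v([a,b])=\alpha$.
\end{itemize}

\begin{definition}[Local proportionality]\label{def:lp}
An allocation $\{A_v\}_{v\in V}$ is locally proportional if $d_v f_v(A_v)\ge\sum_{u\in N(v)}f_v(A_u)$ for every $v\in V$.
\end{definition}

It is enough to divide the cake within one connected component, and a component with a single agent can take everything. We therefore assume that $G$ is connected and $n\ge2$.

\subsection{Central Concepts}

\begin{definition}[Fractional allocation]
A fractional allocation $x$ is a partition of the cake into finitely many intervals, together with a probability vector $(x_{I,v})_{v\in V}$ of \emph{shares} for each interval $I$. An interval is \emph{shared} if at least two of its shares are positive.
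\end{definition}

\begin{definition}[Bonus]
The bonus of agent $v$ in a fractional allocation $x$ is
\[
b_v(x)=\sum_I f_v(I)\sum_{u\in N(v)}(x_{I,v}-x_{I,u}).
\]
\end{definition}

A fractional allocation with no shared interval is a complete allocation, and it is locally proportional exactly when all bonuses are nonnegative.

\begin{observation}\label{obs:sparse}
Suppose every agent's value for every shared interval is known. Without queries, the shares in these intervals can be changed so that at most $n$ of them remain shared and no bonus changes.
\end{observation}

\begin{proof}
Suppose $n+1$ intervals are shared. In each such interval $I$, pick two agents with positive shares, and move an amount $t_I\in\mathbb R$ of share from the first to the second. Keeping all bonuses fixed imposes $n$ homogeneous linear equations on $n+1$ unknowns, so there is a nonzero solution. Scale it up from zero until a positive share first vanishes. This lowers the number of positive shares, so it can be repeated only finitely often.
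\end{proof}

\section{The Proportional Protocol}\label{sec:protocol}

Fix the constants
\[
K=n^{n+3},\qquad \varepsilon=K^{-n}.
\]
An \emph{assignment} is a bijection $\pi:V\to[n]$. The Main Protocol (Algorithm~\ref{alg:main}) has three stages, analyzed in the next three subsections. It cuts $n$ \emph{base pieces}, leaving a \emph{residue} $R$. It then gives each agent a base piece and a share of $R$, so that every agent $v$ has bonus at least $\varepsilon f_v(R)$. Finally it rounds the shares.

\begin{algorithm}[ht]
\KwIn{A connected graph $G=(V,E)$ with $n\ge2$ agents.}
\KwOut{A locally proportional complete allocation.}
Set $a_0=0$.

\For{$j=1,\dots,n$}{
Ask every agent to mark the end of an interval that starts at $a_{j-1}$ and is worth $1/n$ to her. Let $a_j$ be the leftmost mark, and set $B_j=[a_{j-1},a_j]$.
}
Set $R=[a_n,1]$. Ask every agent to evaluate $B_1,\dots,B_n$ and $R$.

Form the matrix $c$ of Lemma~\ref{lem:cut}, and take $\pi$ and $q$ from Lemma~\ref{lem:pay}.

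Let $x$ give each agent $v$ all of $B_{\pi(v)}$ and the share $q_{\pi(v)}$ of $R$.

\Return Round$(x)$.
\caption{Main Protocol}\label{alg:main}
\end{algorithm}

\subsection{Cut the Base Pieces}

By the choice of the leftmost mark, each $B_j$ is worth at most $1/n$ to every agent and exactly $1/n$ to some agent. In particular, everyone values $[a_{j-1},1]$ at $1-(j-1)/n\ge1/n$ or more, so all the cut queries are legal.

\begin{lemma}\label{lem:cut}
There is a nonnegative matrix $c=(c_{v,j})_{v\in V,\,j\in[n]}$ with row sums $1$ such that
\begin{equation}\label{eq:cost}
f_v(B_j)=\frac1n-c_{v,j}\,f_v(R)\qquad\text{for all $v$ and $j$,}
\end{equation}
and some column of $c$ contains both a zero and an entry of at least $1/n$.
\end{lemma}

\begin{proof}
The $n$ numbers $1/n-f_v(B_j)$ are nonnegative and sum to $f_v(R)$. If $f_v(R)>0$, then \eqref{eq:cost} determines row $v$, which is a probability vector. If $f_v(R)=0$, then any probability vector can serve as row $v$.

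Every row has an entry of at least $1/n$. If all agents value $R$ positively, then every column has a zero, in the row of an agent who values that base piece at $1/n$. Otherwise some row is ours to choose. We choose it last, with a zero in a column where another row has an entry of at least $1/n$.
\end{proof}

\subsection{Give Every Agent a Positive Bonus}

Let \emph{bundle} $j$ consist of $B_j$ and a share $p_j$ of $R$. By \eqref{eq:cost}, its value to agent $v$ is $1/n+(p_j-c_{v,j})f_v(R)$. If the bundles are handed out by an assignment $\pi$, the bonus of $v$ is therefore $\beta_v(\pi,p)\,f_v(R)$, where
\begin{equation}\label{eq:beta}
\beta_v(\pi,p)=\sum_{u\in N(v)}\Bigl((p_{\pi(v)}-c_{v,\pi(v)})-(p_{\pi(u)}-c_{v,\pi(u)})\Bigr).
\end{equation}
The next lemma concerns only the matrix $c$, so applying it costs no queries.

\begin{lemma}\label{lem:pay}
There are an assignment $\pi$ and a probability vector $q$ on $[n]$ such that $\beta_v(\pi,q)\ge\varepsilon$ for every agent $v$.
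\end{lemma}

\begin{proof}
\emph{Step 1: shares without envy.}
Let the assignment $\sigma$ minimize $\sum_v c_{v,\sigma(v)}$. In the complete digraph on $[n]$, give the arc from $\sigma(v)$ to $j$ the length $c_{v,j}-c_{v,\sigma(v)}$. No cycle has negative length, since reassigning along it would improve $\sigma$. Let $p_j$ be the distance from $1$ to $j$ plus a common constant, chosen so that $\sum_jp_j=1$. Put
\[
U_v(j)=p_j-c_{v,j},\qquad m_v=\max_jU_v(j),\qquad \ell_v(j)=m_v-U_v(j)\ge0.
\]
We call $\ell_v(j)$ the \emph{loss} of $v$ on bundle $j$. The triangle inequality $p_j\le p_{\sigma(v)}+c_{v,j}-c_{v,\sigma(v)}$ says that $\ell_v(\sigma(v))=0$. Since $p$ and each row of $c$ sum to $1$, we have $\sum_jU_v(j)=0$. Hence
\begin{equation}\label{eq:share}
m_v=\frac1n\sum_{j}\ell_v(j)\qquad\text{and}\qquad p_j\ge U_v(j)=m_v-\ell_v(j).
\end{equation}
In particular $p_{\sigma(v)}\ge m_v\ge0$ for all $v$, so $p$ is a probability vector.

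In the column $j$ provided by Lemma~\ref{lem:cut}, two of the numbers $U_v(j)$ differ by at least $1/n$. So some agent $r$ has $|U_r(j)|\ge1/(2n)$. As the values of $U_r$ sum to zero, the largest and the smallest differ by at least $1/(2n)$. That is, $\ell_r(j^*)\ge1/(2n)$ for some bundle $j^*$.

\medskip
\emph{Step 2: a large bonus for one agent.}
Call an assignment $\pi$ \emph{$\eta$-good} if $\ell_v(\pi(v))\le\eta$ for all $v$. We claim that for some $\eta\in\{\varepsilon,K\varepsilon,\dots,K^{n-2}\varepsilon\}$ there are an $\eta$-good assignment $\pi$, an agent $y$ and a neighbor $z\in N(y)$ with
\begin{equation}\label{eq:gap}
\ell_y(\pi(z))>K\eta.
\end{equation}
Suppose not. Then, for each such $\eta$, a swap of bundles between two adjacent agents turns any $\eta$-good assignment into a $K\eta$-good one. Start from $\sigma$, which is $\varepsilon$-good, and bring bundle $j^*$ to agent $r$ by at most $n-1$ swaps along a path. This gives $\ell_r(j^*)\le K^{n-1}\varepsilon=1/K<1/(2n)$, a contradiction.

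Fix $\eta,\pi,y,z$ as in the claim. We have $\beta_v(\pi,p)=\sum_{u\in N(v)}\bigl(\ell_v(\pi(u))-\ell_v(\pi(v))\bigr)$, and losses are nonnegative. Together with \eqref{eq:share} and \eqref{eq:gap}, this gives
\begin{equation}\label{eq:before}
\beta_v(\pi,p)\ge-(n-1)\eta\ \text{ for all }v,\qquad
\beta_y(\pi,p)\ge K\eta-(n-1)\eta,\qquad
p_{\pi(y)}\ge\frac{K\eta}{n}-\eta.
\end{equation}

\medskip
\emph{Step 3: a bonus for everyone.}
Let $t(v)\le n-1$ be the distance from $v$ to $y$ in $G$, and put $\lambda=n^n\eta$. Agent $y$ transfers the amount $\lambda(1-n^{-t(v)})$ of her share to each agent $v\ne y$. Call the new vector of shares $q$. She pays at most $(n-1)\lambda\le n^{n+1}\eta$ in total, and by \eqref{eq:before} she holds at least $(n^{n+2}-1)\eta$. So $q$ is a probability vector.

The share of every agent $u$, including $y$, rises by at most $\lambda(1-n^{-t(u)})$. An agent $v\ne y$ has at most $n-1$ neighbors, one of which is at distance $t(v)-1$ from $y$. Therefore
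\[
\beta_v(\pi,q)-\beta_v(\pi,p)
\ge\lambda\sum_{u\in N(v)}\bigl(n^{-t(u)}-n^{-t(v)}\bigr)
\ge\lambda\bigl(n-(n-1)\bigr)n^{-t(v)}
\ge n\eta,
\]
and \eqref{eq:before} gives $\beta_v(\pi,q)\ge\eta$. For agent $y$, each of the fewer than $n$ terms in \eqref{eq:beta} falls by at most $(n-1)\lambda+\lambda=n^{n+1}\eta$. Hence $\beta_y(\pi,q)\ge\bigl(n^{n+3}-(n-1)-n^{n+2}\bigr)\eta\ge\eta$. Since $\eta\ge\varepsilon$, the lemma follows.
\end{proof}

\subsection{Round the Shares}

The Round Protocol (Algorithm~\ref{alg:round}) shrinks the shared part of the cake while keeping all bonuses fixed. It stops once that part is too small to matter.

\begin{algorithm}[ht]
\KwIn{A fractional allocation $x$ in which no interval other than $R$ is shared.}
\KwOut{A complete allocation.}
\For{$k=1,\dots,\lceil\log_2(n/\varepsilon)\rceil$}{
\For{each agent $v$}{
Let $S$ be the union of the shared intervals, and set $\alpha=f_v(S)/(2n)$.

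While some shared interval is worth more than $\alpha$ to $v$, ask her to cut off a prefix of it worth $\alpha$. Both parts inherit its shares.

Ask every agent to evaluate every shared interval.

Use Observation~\ref{obs:sparse} to leave at most $n$ intervals shared.
}
}
Give each remaining shared interval whole to an arbitrary agent, and \Return the allocation.
\caption{Round}\label{alg:round}
\end{algorithm}

\begin{lemma}\label{lem:round}
If $b_v(x)\ge\varepsilon f_v(R)$ for every $v$, then Algorithm~\ref{alg:round} returns a locally proportional complete allocation. It asks $O(n^3\log(n/\varepsilon))$ queries.
\end{lemma}

\begin{proof}
Call one pass through the inner loop a \emph{turn} of agent $v$. A turn begins with at most $n$ shared intervals. It makes at most $2n$ cuts, because the prefixes cut off are disjoint parts of $S$ worth $\alpha$ each, and it makes none if $\alpha=0$. The agents then evaluate at most $3n$ intervals. So each turn costs $O(n^2)$ queries, which proves the query bound.

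No turn changes a bonus or enlarges $S$. A turn of $v$ leaves at most $n$ shared intervals, each worth at most $\alpha$ to her, so it at least halves $f_v(S)$. When the loops end, we thus have $f_v(S)\le\varepsilon f_v(R)/n$ for every $v$.

Whatever the shares of an interval $I$ are, the coefficient of $f_v(I)$ in the bonus of $v$ lies in $[-1,d_v]$. The last line of the protocol therefore lowers her bonus by at most $(d_v+1)f_v(S)\le\varepsilon f_v(R)$, and the bonus remains nonnegative.
\end{proof}

\subsection{Analysis of the Main Protocol}

\begin{theorem}\label{thm:main}
On every undirected graph with $n$ agents, a locally proportional complete allocation can be found deterministically with $O(n^5\log n)$ Robertson--Webb queries, and in particular with $O(14^n)$ queries.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main}. Cutting and evaluating the base pieces and the residue takes $O(n^2)$ queries. By Lemmas~\ref{lem:cut} and~\ref{lem:pay}, the fractional allocation $x$ satisfies $b_v(x)=\beta_v(\pi,q)f_v(R)\ge\varepsilon f_v(R)$ for every $v$. Lemma~\ref{lem:round} now applies, and $\log(n/\varepsilon)=O(n^2\log n)$.
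\end{proof}

\section{Proportionality on Directed Graphs}\label{sec:directed}

For a directed graph without loops, let $N(v)$ be the set of out-neighbors of $v$, and keep Definition~\ref{def:lp} unchanged.

\begin{theorem}
Theorem~\ref{thm:main} also holds for directed graphs.
\end{theorem}

\begin{proof}
Choose a strongly connected component that no arc enters, and divide the cake within it. An agent outside it sees only empty pieces. For an agent inside it, out-neighbors outside the component contribute nonnegative terms to her bonus. We may thus assume that $G$ is strongly connected and $n\ge2$.

The symmetry of the edges was used only for the swaps in Step~2 of Lemma~\ref{lem:pay}. To move a bundle from an agent $u$ to an agent $v$ with $u\in N(v)$, take a simple directed cycle through the arc $(v,u)$, and let every agent on it take the bundle of her successor. If the claim of Step~2 fails, this again turns an $\eta$-good assignment into a $K\eta$-good one. At most $n-1$ such moves bring bundle $j^*$ to $r$, backwards along a directed path from $r$ to its original holder. In Step~3, let $t(v)$ be the length of a shortest directed path from $v$ to $y$. The rest of the proof is unchanged.
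\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two questions remain. The first is the true query complexity of local proportionality, which lies between $\Omega(n^2)$ and $O(n^5\log n)$. The second is whether Lemma~\ref{lem:cut} can also replace trimming in envy-free protocols. Our rounding needs a strict margin in every constraint that the residue can affect. An average over neighbors allows such a margin, but two agents with the same valuation cannot both strictly prefer their own piece to the other's, so a further idea is needed.

\end{document}
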